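\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=15.7cm,hmarginratio={1:1}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
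\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title[Tau-functions for the extended bigraded Toda hierarchy]{On tau-functions for the extended bigraded Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any solution of the extended bigraded Toda hierarchy, of any type $(N,M)$, we express the generating series of $k$-point correlation functions in closed form through the wave functions of the initial data. The formula covers all the flows, including the logarithmic ones. As applications we compute all descendent Gromov--Witten invariants of $\PP^1$ and of its orbifolds with two orbifold points, and we prove a conjecture of Huang and Yang.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Toda lattice hierarchy consists of isospectral flows of the operator $\La+v+w\La^{-1}$. It is the simplest part of the \emph{extended bigraded Toda hierarchy} \cite{CDZ,C}, in which the Lax operator has any number of terms, the lattice variable is continuous, and there is an extra series of logarithmic flows. The logarithmic derivatives of a Toda lattice tau-function were expressed through a matrix resolvent by Dubrovin and Yang \cite{DY1}, and through a pair of wave functions by Yang \cite{Y}. Here we obtain such a formula for the entire extended bigraded hierarchy.

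\subsection{The hierarchy and its tau-function}
We recall the definitions from \cite{C}. Fix $N,M\ge1$. Put $\p=\e\p_x$, $\La=e^{\p}$, $\cI=\{-M,\dots,N-1\}$, and
\[
L=\La^N+\sum_{j\in\cI}u_j\La^j .
\]
Let $\A$ be the ring of power series in $\e$ whose coefficients are differential polynomials in the $u_j$, $u_{-M}^{\pm1/M}$ and $\log u_{-M}$. The kernel of $\La-1$ on $\A$ is $\CC[[\e]]$. We grade $\A$ by $\deg u_j=1-j/N$, with $\e$, $\p_x$ and $\log u_{-M}$ of degree $0$. In difference operators $\La$ has degree $1/N$, and the spectral parameter $\la$ has degree $1$. The subscripts $+$ and $-$ select the non-negative and the negative powers of $\La$.

The dressing operators $P=1+\sum_{m\ge1}p_m\La^{-m}$ and $Q=\sum_{m\ge0}q_m\La^m$ are defined by
\[
L=P\La^NP^{-1}=Q\La^{-M}Q^{-1},\qquad (1-\La^{-M})\log q_0=\log u_{-M}.
\]
Their coefficients lie in an extension of $\A$, and they are unique up to right multiplication by operators with constant coefficients. For $\al\in\cJ:=\{-M+1,\dots,N\}$ put
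\[
(F_\al,G_\al)=\begin{cases}
(P\La^\al P^{-1},\,0),&\al>0,\\
(-\p(P)P^{-1},\,-\p(Q)Q^{-1}),&\al=0,\\
(0,\,-Q\La^\al Q^{-1}),&\al<0,
\end{cases}
\qquad
\nu_\al=\begin{cases}\al/N,&\al\ge0,\\-\al/M,&\al<0.\end{cases}
\]
By \cite[\S2]{C}, the operators $F_\al,G_\al$ have coefficients in $\A$ and are homogeneous of degree $\nu_\al$. The hierarchy is the family of commuting derivations $\delta_{\al,n}$ of $\A$ given by
\begin{equation}\label{lax}
\delta_{\al,n}L=[(B_{\al,n})_+,L],\qquad B_{\al,n}=(F_\al-G_\al)L^n,\qquad \al\in\cJ,\ n\ge0 .
\end{equation}
They commute with $\p$ and have degree $n+\nu_\al$. For $\al\neq0$ we have $B_{\al,n}=L^{n+\nu_\al}$. The flows with $\al=0$ are the logarithmic ones: $B_{0,n}=2L^n\log L$ and $\delta_{0,0}=\p$. The flows in \cite{CDZ,C} are constant linear combinations of \eqref{lax}.

Let $h_{\al,n}$ be the coefficient of $\La^0$ in $B_{\al,n}$, and let $\cB=\p/(e^\p-1)$, a power series in $\p$. The \emph{tau-structure} \cite{CDZ,C} consists of the elements $\Omega_{\al,n;\beta,m}\in\A$, homogeneous of degree $n+m+\nu_\al+\nu_\beta$, such that
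\begin{equation}\label{omega}
(\La-1)\Omega_{\al,n;\beta,m}=\delta_{\beta,m}h_{\al,n},\qquad \Omega_{\al,n;0,0}=\cB h_{\al,n}.
\end{equation}
The second condition is only needed to fix $\Omega_{0,0;0,0}$. Applying further derivations gives elements $\Omega_{\al_1,n_1;\dots;\al_k,n_k}$, symmetric in the $k$ pairs of indices. On a solution, with $\delta_{\al,n}=\p/\p t_{\al,n}$, they are the $k$-th derivatives of $\log\tau$. We collect these \emph{correlation functions} in the series
\[
\cW_{\al_1,\dots,\al_k}(\la_1,\dots,\la_k)=\sum_{n_1,\dots,n_k\ge0}
\frac{\Omega_{\al_1,n_1;\dots;\al_k,n_k}}{\la_1^{n_1+1}\cdots\la_k^{n_k+1}},\qquad k\ge2 .
\]

\subsection{Wave matrix and matrix resolvents}
Let $\phi_A(z)$ and $\phi_B(z)$ be the symbols of $P$ and $Q$, obtained by replacing $\La$ by $z$. The wave functions $\psi_A=\phi_Az^{x/\e}$ and $\psi_B=\phi_Bz^{x/\e}$ satisfy $L\psi_A=z^N\psi_A$ and $L\psi_B=z^{-M}\psi_B$.

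Consider pairs formed by a Laurent series in $z^{-1}$ and a Laurent series in $z$, and let $\la$ act on them as $(z^N,z^{-M})$. They form a free module over the Laurent series in $\la^{-1}$. A basis, indexed by $j\in\cI$, is given by $(z^j,0)$ for $j\ge0$ and $(0,z^j)$ for $j<0$. We write coordinates as rows. The \emph{wave matrix} $\Psi(\la)$ is the $\cI\times\cI$ matrix whose $i$-th row is $(z^i\La^i\phi_A,\,z^i\La^i\phi_B)$. In other words,
\begin{equation}\label{Psi}
z^i\La^i(\phi_A)=\sum_{j=0}^{N-1}\Psi_{ij}(z^N)\,z^j,\qquad
z^i\La^i(\phi_B)=\sum_{j=-M}^{-1}\Psi_{ij}(z^{-M})\,z^j .
\end{equation}
It is a power series in $\la^{-1}$. Its constant term $\Psi(\infty)$ has two triangular diagonal blocks, with entries $\La^ip_{i-j}$ for $0\le j\le i$ and $\La^iq_{j-i}$ for $i\le j<0$, where $p_0=1$. So $\Psi$ is invertible.

Let $X_\al(\la)$ be the matrix of multiplication by $(z^\al,0)$ if $\al>0$ and by $(0,-z^\al)$ if $\al<0$, and put $X_0=0$. These matrices commute and are polynomials in $\la$ of degree at most one. Define the \emph{matrix resolvents}
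\[
R_\al=\Psi X_\al\Psi^{-1}\quad(\al\ne0),\qquad R_0=-\p(\Psi)\Psi^{-1},
\]
and the scalar series
\[
\kappa_\al=\tr (R_0R_\al)\quad(\al\neq0),\qquad \kappa_0=\tfrac12\tr R_0^2,\qquad
H_\al=-\cB\Bigl(\frac{(R_\al)_{0,-M}}{u_{-M}}\Bigr)_{<0}.
\]
Here $(\;)_{<0}$ keeps the negative powers of $\la$. All these series have coefficients in $\A$ (Lemma~\ref{local}). Note that $R_\al=O(\la)$ and $R_0=O(1)$.

\subsection{From the wave matrix to correlation functions}
Fix $k\ge2$ and $\al_1,\dots,\al_k\in\cJ$. Call a non-empty set $S\subset\{1,\dots,k\}$ \emph{admissible} if $\al_j=0$ for every $j\notin S$. If $|S|=m\ge2$, put
\[
W_S=-\sum_{(i_1\dots i_m)}\frac{\tr\bigl(R_{\al_{i_1}}(\la_{i_1})\cdots R_{\al_{i_m}}(\la_{i_m})\bigr)}
{(\la_{i_1}-\la_{i_2})\cdots(\la_{i_m}-\la_{i_1})},
\qquad
\cC_S=\prod_{j\notin S}\Bigl(\sum_{i\in S}\frac{\p_i}{\la_j-\la_i}\Bigr)W_S .
\]
The first sum runs over the $(m-1)!$ cyclic orders of $S$, and $\p_i$ applies $\p$ to the factor $R_{\al_i}(\la_i)$ only. For a one-element set put
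\[
\cC_{\{i\}}=\frac{1}{\prod_{j\ne i}(\la_j-\la_i)}\;\p^{k-2}\Bigl(H_{\al_i}(\la_i)-\kappa_{\al_i}(\la_i)\sum_{j\neq i}\frac1{\la_j-\la_i}\Bigr).
\]

\begin{theorem}\label{main}
For all $N,M\ge1$, $k\ge2$ and $\al_1,\dots,\al_k\in\cJ$,
\begin{equation}\label{mainid}
\cW_{\al_1,\dots,\al_k}(\la_1,\dots,\la_k)=\sum_{S\ \mathrm{admissible}}\cC_S
\;-\;\delta_{k,2}\,\frac{\tr\bigl(X_{\al_1}(\la_1)X_{\al_2}(\la_2)\bigr)}{(\la_1-\la_2)^2}.
\end{equation}
\end{theorem}

The identity holds in $\A[[\la_1^{-1},\dots,\la_k^{-1}]]$ with the $\la_i$ and the $(\la_i-\la_j)^{-1}$ adjoined. In particular, the poles on the diagonals cancel. Evaluated on initial data, it gives every Taylor coefficient of $\log\tau$ of order at least two, with the two wave functions as the only input.

\begin{example}
Let a prime denote $\p/\p\la$. For $\al\ne0$ we have $H_\al=-\tr(R_0'R_\al)$ by Corollary~\ref{corH}, and \eqref{mainid} gives
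\begin{align}
\cW_{0,\al}(\la,\mu)&=\frac{\tr\bigl[\bigl(R_0(\la)-R_0(\mu)-(\la-\mu)R_0'(\mu)\bigr)R_\al(\mu)\bigr]}{(\la-\mu)^2},\notag\\
\cW_{0,0}(\la,\mu)&=-\frac{H_0(\la)-H_0(\mu)}{\la-\mu}-\frac12\tr\Bigl(\frac{R_0(\la)-R_0(\mu)}{\la-\mu}\Bigr)^2.\label{loglog}
\end{align}
\end{example}

\begin{example}
If no $\al_j$ is zero, only $S=\{1,\dots,k\}$ is admissible. Then $W_S$ is a sum of traces of cyclic products of the $X_{\al_j}(\la_j)$ and the kernel $K(\la,\mu)=\Psi(\la)^{-1}\Psi(\mu)/(\la-\mu)$. For $N=M=1$, in the notation of \cite{Y}, we have $K_{00}(\la,\mu)=-(\la/\mu)^{x/\e}D(\mu,\la)/d(\la)$. So \eqref{mainid} reduces to \cite[Theorem~1]{Y}.
\end{example}

Cyclic trace formulas of this kind go back to \cite{BE,BDY}. The formula of \cite{Y} was related to KP affine coordinates in \cite{YZ} and carried over to the AKNS hierarchy in \cite{F}. The closest result to Theorem~\ref{main} is that of Fu, Yang and Zuo \cite{FYZ}, who treat $M=1$ without the logarithmic flows. For the logarithmic flows we know of no earlier formula of this kind, even when $N=M=1$. The question was raised in \cite{DY2}.

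Our proof uses two known ideas. One is to compute $d\log\tau$ as a residue attached to a Birkhoff factorization (see \cite{B,CW}). The other is that the logarithmic flows shift $x$ by an amount depending on $\la$ (see \cite{Mi,Ta}).

The Gromov--Witten invariants of $\PP^1$ can be computed from Virasoro constraints \cite{DZ} or from the equivariant theory \cite{OP}. Closed trace formulas were known in the stationary sector \cite{DY2,DYZ,Ma}. Huang and Yang \cite{HY} conjectured their analogue for the orbifolds $\PP^1_{N,M}$, still without descendents of the unit, and proved it when $N=1$ or $M=1$. Combining Theorem~\ref{main} with the integrability theorem of \cite{MT,CL}, we obtain a formula for arbitrary insertions (Theorem~\ref{GW}) and prove their conjecture for all $N,M$ (Corollary~\ref{corHY}).

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s2} relates the matrix resolvents to the tau-structure. In Section~\ref{s3} we factorize the time-dependent wave matrix and compute $d\log\tau$. Theorem~\ref{main} is proved in Section~\ref{s4} and applied in Section~\ref{s5}. Appendix~\ref{app} settles a statement on abstract pre-wave functions left open in \cite{Y}.

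\section{Matrix resolvents and tau-structure}\label{s2}
An identity in $\A$ can be checked on arbitrary initial data $u_j\in\CC[[x]]$ with $u_{-M}(0)\ne0$. We fix such data and let $\wt V=\CC[[x]]((\e))[q_0^{\pm1}]$, a ring containing the coefficients of $P$ and $Q$. We write $\Res$ for the coefficient of $\la^{-1}$ and $E_{ij}$ for the matrix units. A matrix is \emph{homogeneous of degree $d$} if its $(i,j)$ entry has degree $d+(i-j)/N$.

For $(F,G)\in\A((\La^{-1}))\oplus\A((\La))$, let $\mathbf R(F,G)$ be the matrix for which the $i$-th row of $\mathbf R(F,G)\Psi$ is the pair of symbols of $(\La^iFP,\La^iGQ)$.

\begin{lemma}\label{local}
The entries of $\mathbf R(F,G)$ lie in $\A((\la^{-1}))$. If $F$ and $G$ are homogeneous of degree $d$, so is $\mathbf R(F,G)$. If $F=G$ is a finite difference operator, then $\mathbf R(F,G)$ is polynomial in $\la$. Finally, $\mathbf R(F_\al L^n,G_\al L^n)=\la^nR_\al$.
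\end{lemma}
\begin{proof}
Let $\mathcal M_m$ be the set of pairs $(F,G)$ such that $F$ involves only powers $\La^j$ with $j<N(m+1)$, and $G$ only powers with $j\ge-M(m+1)$. Then $\mathcal M_m=\mathcal M_0L^m$, where $L^{-1}$ is expanded separately in each component. The pairs $(\La^j,\La^j)$, $j\in\cI$, form a basis of the left $\A$-module $\mathcal M_0/\mathcal M_{-1}$. Successive elimination therefore gives a unique expansion
\[
(\La^iF,\La^iG)=\sum_{j\in\cI}\sum_{m\le m_0}r_{ij,m}\,(\La^jL^m,\La^jL^m),\qquad r_{ij,m}\in\A,
\]
and it respects the grading. Multiplying on the right by $(P,Q)$ and taking symbols, we get $\mathbf R(F,G)_{ij}=\sum_m r_{ij,m}\la^m$.

If $F=G$ is finite, the remainder after the step $m=0$ is a pair of equal operators in $\mathcal M_{-1}$, so it vanishes. The last assertion follows from the definitions of $F_\al$, $G_\al$ and $R_\al$.
\end{proof}

Let $Z$ be the matrix of multiplication by $(z,z)$. It commutes with every $X_\al$. The spectral problem reads
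\begin{equation}\label{U}
\La(\Psi)=U\Psi Z^{-1},\qquad U=\sum_{i<N-1}E_{i,i+1}+\la E_{N-1,0}-\sum_{j\in\cI}u_jE_{N-1,j}.
\end{equation}
Since $\det U=\pm u_{-M}$, the matrices $U^{-1}$ and $Y:=U^{-1}\p(U)$ are polynomial in $\la$. Looking at the column $-M$ of $U$ we find
\[
\Pi:=-U^{-1}U'=u_{-M}^{-1}E_{-M,0}.
\]
From \eqref{U} and the definitions we obtain, for $\al\ne0$,
\begin{equation}\label{shiftR}
\La(R_\al)=UR_\al U^{-1},\qquad \La(R_0)=U(R_0-Y)U^{-1},\qquad \p R_\al=[R_\al,R_0].
\end{equation}
Write $\equiv$ for equality modulo polynomials in $\la$. Then \eqref{shiftR} gives
\begin{equation}\label{shiftk}
(\La-1)\kappa_\al\equiv-\tr(YR_\al)\qquad\text{for all }\al\in\cJ .
\end{equation}

Let $L_t$ be the solution with the given initial data, a power series in $t=(t_{\al,n})$. A subscript $t$ means evaluation on $L_t$, and objects without it refer to $t=0$. As is well known (see \cite{LHWC,CL}), $P$ and $Q$ extend to dressing operators of $L_t$ satisfying the Sato equations
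\[
\delta_{\al,n}P_t=-(B_{\al,n})_{t,-}\,P_t,\qquad \delta_{\al,n}Q_t=(B_{\al,n})_{t,+}\,Q_t .
\]

\begin{lemma}\label{flow}
There are matrices $V_{\al,n}$ over $\A[\la]$, homogeneous of degree $n+\nu_\al$, with $V_{0,0}=0$, such that at every time
\begin{align}
\delta_{\al,n}\Psi&=(V_{\al,n}-\la^nR_\al)\Psi,\label{dPsi}\\
h_{\al,n}&=\Res\tr\bigl(\Pi\,\delta_{\al,n}(\Psi)\Psi^{-1}\bigr).\label{hres}
\end{align}
Consequently, with $h_\al(\la):=\sum_nh_{\al,n}\la^{-n-1}$,
\begin{equation}\label{Hh}
\tr(\Pi R_\al)\equiv-h_\al,\qquad H_\al=\cB h_\al=\sum_{n\ge0}\Omega_{\al,n;0,0}\,\la^{-n-1}.
\end{equation}
\end{lemma}
\begin{proof}
The operator $\Delta=(F_\al L^n)_++(G_\al L^n)_-$ is finite, and it vanishes for $(\al,n)=(0,0)$. We have $-(B_{\al,n})_-=\Delta-F_\al L^n$ and $(B_{\al,n})_+=\Delta-G_\al L^n$. So \eqref{dPsi} holds with $V_{\al,n}=\mathbf R(\Delta,\Delta)$.

Put $\delta=\delta_{\al,n}$. The row $0$ of $\delta\Psi$ is $(\delta\phi_A,\delta\phi_B)=(O(z^{-1}),\,\delta q_0+O(z))$. This row is $O(\la^{-1})$, and its entry $-M$ is $\la^{-1}\delta q_0+O(\la^{-2})$. The column $-M$ of $\Psi(\infty)^{-1}$ has one non-zero entry, the diagonal one, equal to $1/\La^{-M}(q_0)$. Hence the right side of \eqref{hres} is
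\[
\frac{\delta q_0}{u_{-M}\La^{-M}(q_0)}=\frac{\delta q_0}{q_0}=h_{\al,n},
\]
by the Sato equation for $Q$. Substituting \eqref{dPsi} in \eqref{hres} gives \eqref{Hh}.
\end{proof}

\section{Time evolution of the wave matrix}\label{s3}
Put
\[
s(\la)=\sum_{n\ge0}t_{0,n}\la^n,\qquad X(\la)=\sum_{\al\ne0,\,n\ge0}t_{\al,n}\la^nX_\al(\la),\qquad \wt f=e^{s(\la)\p}f .
\]
Thus $\wt f(x,\la)=f(x+\e s(\la),\la)$. The map $f\mapsto\wt f$ is a ring homomorphism commuting with $\La$ and $\p$, and $(\wt f\,)'=\wt{f'}+s'\p\wt f$. Define $\Theta$ and $\Phi$ by
\[
\Theta=\wt\Psi\,e^{-X},\qquad \Psi_t=\Phi\,\Theta .
\]

\begin{lemma}\label{fact}
The Taylor coefficients of $\Phi$ in $t$ are matrices over $\A[\la]$, and $\Phi|_{t=0}=1$. If we set $\deg t_{\al,n}=-n-\nu_\al$, then $\Phi$ is homogeneous of degree $0$.
\end{lemma}
\begin{proof}
For $\al\ne0$ we have $\delta_{\al,n}\Theta=-\la^n\Theta X_\al$, and $\delta_{0,n}\Theta=\la^n\p\Theta$. Comparing with \eqref{dPsi} gives
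\[
\delta_{\al,n}\Phi=(V_{\al,n})_t\,\Phi\quad(\al\neq0),\qquad \delta_{0,n}\Phi=(V_{0,n})_t\,\Phi+\la^n\p\Phi .
\]
The lemma follows by induction on the order in $t$.
\end{proof}

\begin{prop}\label{dlog}
Let $J=\Phi^{-1}\Phi'$ and
\[
\cE_\al(\la)=\tr\bigl(J\wt R_\al\bigr)-s'\,\wt\kappa_\al+\frac{e^{s\p}-1}{\p}\,H_\al .
\]
Then, for all $\al\in\cJ$ and $n\ge0$,
\begin{equation}\label{star}
\frac{\p\log\tau}{\p t_{\al,n}}(t)-\frac{\p\log\tau}{\p t_{\al,n}}(0)=\Res\la^n\cE_\al(\la).
\end{equation}
\end{prop}
\begin{proof}
By \eqref{omega}, the operator $\La-1$ sends the left side to $(h_{\al,n})_t-h_{\al,n}$. We first show that it does the same to the right side.

For every $\al$ we have $\delta_{\al,n}\Theta=-\la^n\wt R_\al\Theta$. Since $\delta_{\al,n}(\Phi)\Phi^{-1}$ is polynomial in $\la$, formula \eqref{hres} at time $t$ gives
\begin{equation}\label{ht}
(h_{\al,n})_t=-\Res\la^n\tr\bigl(\Pi_t\Phi\wt R_\al\Phi^{-1}\bigr).
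\end{equation}
By \eqref{U}, $\La(\Phi)=U_t\Phi\wt U^{-1}$. Also $\wt U^{-1}(\wt U)'=-\wt\Pi+s'\wt Y$. Therefore
\[
\La(J)=\wt U\bigl(J-\Phi^{-1}\Pi_t\Phi+\wt\Pi-s'\wt Y\bigr)\wt U^{-1},
\]
and this matrix is polynomial in $\la$ at each order in $t$. Using \eqref{shiftR}, and then \eqref{Hh} and \eqref{shiftk}, we get
\begin{align*}
(\La-1)\tr(J\wt R_\al)&\equiv-\tr(\Pi_t\Phi\wt R_\al\Phi^{-1})+\tr(\wt\Pi\wt R_\al)-s'\tr(\wt Y\wt R_\al)\\
&\equiv-\tr(\Pi_t\Phi\wt R_\al\Phi^{-1})-\wt h_\al+s'(\La-1)\wt\kappa_\al .
\end{align*}
Since $(\La-1)H_\al=\p h_\al$, the operator $\La-1$ sends the last term of $\cE_\al$ to $\wt h_\al-h_\al$. Hence
\[
(\La-1)\cE_\al\equiv-\tr(\Pi_t\Phi\wt R_\al\Phi^{-1})-h_\al ,
\]
and \eqref{ht} proves the claim.

By Lemmas~\ref{local} and~\ref{fact}, the coefficient of $\prod_it_{\beta_i,m_i}$ on either side of \eqref{star} lies in $\A$ and has degree $n+\nu_\al+\sum_i(m_i+\nu_{\beta_i})$. The difference of the two coefficients is killed by $\La-1$, so it is a constant. It therefore vanishes unless its degree is $0$, that is, unless all the pairs of indices equal $(0,0)$.

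In that remaining case we may set all times except $t_{0,0}$ to zero. Then $\Phi=1$ and $s'=0$, and \eqref{star} is Taylor's formula, by \eqref{Hh}.
\end{proof}

\begin{cor}\label{corH}
For $\al\ne0$ we have $H_\al=-\tr(R_0'R_\al)$.
\end{cor}
\begin{proof}
Take the coefficient of $t_{\al,n}$ in \eqref{star} written for the flow $(0,0)$. This gives
\[
\Omega_{0,0;\al,n}=\Res\tr(V_{\al,n}'R_0)=-\Res\tr(V_{\al,n}R_0').
\]
By \eqref{dPsi}, $V_{\al,n}=\la^nR_\al+O(1)$, while $R_0'=O(\la^{-2})$. So $\Omega_{0,0;\al,n}=-\Res\la^n\tr(R_0'R_\al)$. It remains to note that $\tr(R_0'R_\al)=O(\la^{-1})$.
\end{proof}

\section{The $k$-point generating series}\label{s4}
We now prove Theorem~\ref{main}. Both sides of \eqref{mainid} are symmetric in the pairs $(\al_j,\la_j)$. So we may assume that either $\al:=\al_1$ is non-zero, or all the $\al_j$ are zero.

\subsection{Nilpotent times}
Take commuting variables $\eta_2,\dots,\eta_k$ with $\eta_j^2=0$, and substitute $t_{\beta,n}=\sum_{j\ge2,\ \al_j=\beta}\eta_j\la_j^{-n-1}$. Put $\chi_j=1$ if $\al_j=0$, and $\chi_j=0$ otherwise. Then
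\[
s(\la)=\sum_{j\ge2}\frac{\chi_j\eta_j}{\la_j-\la},\qquad X(\la)=\sum_{j\ge2}\frac{\eta_jX_{\al_j}(\la)}{\la_j-\la}.
\]
By Proposition~\ref{dlog},
\begin{equation}\label{coef}
\cW_{\al_1,\dots,\al_k}=\text{the coefficient of }\eta_2\cdots\eta_k\text{ in }\ \Res\frac{\cE_\al(\la)}{\la_1-\la}.
\end{equation}
All expressions here are iterated Laurent series in the region $|\la_1|\gg\dots\gg|\la_k|\gg|\la|\gg1$.

We shall use a formal residue theorem. Let $\cO$ be the ring $\wt V[[\la^{-1},\la_1^{-1},\dots,\la_k^{-1}]]$ with $\la$, the $\la_j$, the $(\la_i-\la_j)^{-1}$ and the $\eta_j$ adjoined. If $g\in\cO$, then $(g(\la)-g(\la_j))/(\la-\la_j)\in\cO$. So every $f\in\cO[(\la-\la_1)^{-1},\dots,(\la-\la_k)^{-1}]$ is the sum of some $f_0\in\cO$ and of its polar parts at the $\la_j$.

In our region the polar parts contain only non-negative powers of $\la$, so $\Res f=\Res f_0$. Suppose that $f=O(\la^{-2})$ \emph{at infinity}, meaning when it is re-expanded with $\la$ as the largest variable. Comparing coefficients of $\la^{-1}$ in that expansion gives
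\begin{equation}\label{resthm}
\Res f=-\sum_{j=1}^k\res_{\la=\la_j}f .
\end{equation}

\subsection{Solving the factorization}
For $j\ge2$, let $s_j$ be $s$ with its $j$-th summand removed, and let $s_1=s$. Define
\[
A_j=\bigl(e^{s_j(\la)\p}R_{\al_j}(\la)\bigr)\big|_{\la=\la_j},\qquad 1\le j\le k .
\]
When working near $\la_j$, $j\ge2$, we write $y=\la-\la_j$ and $\wh f=e^{s_j\p}f$. Then $\wt f=\wh f-\chi_j\eta_j\,\p\wh f/y$. Whether or not $\al_j$ is zero, $\Theta=(1+\eta_j\wh R_{\al_j}/y)\,\Theta|_{\eta_j=0}$. Since $\eta_j^2=0$, this gives
\begin{equation}\label{thetaj}
\Theta=(1+\eta_jA_j/y)\cdot(\text{a matrix regular at }\la_j).
\end{equation}

Consider matrices $\Xi=\Xi_0(\la)+\sum_{j\ge2}\xi_j/(\la-\la_j)$, where $\Xi_0$ is given and regular at the $\la_j$, and $\xi_j$ is independent of $\la$ and divisible by $\eta_j$. The product $\Xi\,(1+\eta_jA_j/y)$ is regular at $\la_j$ if and only if
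\begin{equation}\label{xi}
\xi_j=-\eta_j\Bigl(\Xi_0(\la_j)+\sum_{i\ne j}\frac{\xi_i}{\la_j-\la_i}\Bigr)A_j .
\end{equation}
As the $\eta_j$ are nilpotent, the system \eqref{xi} has a unique solution, obtained by iteration.

Let $\Phi_*$ be the solution for $\Xi_0=1$. By \eqref{thetaj}, $\Phi_*\Theta$ has no poles. It is $O(1)$ at infinity, because $\deg X_\beta\le1$. So it contains only non-positive powers of $\la$, as does $\Psi_t^{-1}$. On the other hand, $\Phi_*\Phi^{-1}=\Phi_*\Theta\Psi_t^{-1}$ contains only non-negative powers. It is therefore independent of $\la$, and $J=\Phi_*^{-1}\Phi_*'$.

The matrix $\Phi_*(\mu)^{-1}\Phi_*(\la)/(\mu-\la)$ has the above form with $\Xi_0=1/(\mu-\la)$, and it satisfies the regularity conditions. Iterating \eqref{xi}, we find
\[
\frac{\Phi_*(\mu)^{-1}\Phi_*(\la)}{\mu-\la}=\frac1{\mu-\la}+\sum_{m\ge1}\ \sum_{j_1,\dots,j_m}
\frac{\eta_{j_1}\cdots\eta_{j_m}\,A_{j_1}\cdots A_{j_m}}{(\mu-\la_{j_1})(\la_{j_1}-\la_{j_2})\cdots(\la_{j_m}-\la)},
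\]
where $j_1,\dots,j_m\ge2$ are distinct. Letting $\mu\to\la$ gives
\begin{equation}\label{J}
J(\la)=-\sum_{m\ge1}\ \sum_{j_1,\dots,j_m}
\frac{\eta_{j_1}\cdots\eta_{j_m}\,A_{j_1}\cdots A_{j_m}}{(\la-\la_{j_1})(\la_{j_1}-\la_{j_2})\cdots(\la_{j_m}-\la)} .
\end{equation}
At infinity, $J$ and $s'$ are $O(\la^{-2})$, while $R_\al$ and $\kappa_\al$ are $O(\la)$ and $H_\al$ is $O(\la^{-1})$. So \eqref{resthm} applies:
\begin{equation}\label{split}
\Res\frac{\cE_\al(\la)}{\la_1-\la}=\cE_\al(\la_1)+\sum_{j\ge2}\rho_j,\qquad
\rho_j:=-\res_{\la=\la_j}\frac{\cE_\al(\la)}{\la_1-\la}.
\end{equation}

\subsection{The residues $\rho_j$}
Near $\la_j$ we have $\Phi_*=\Phi_j\,(1-\eta_jA_j/y)$ with $\Phi_j$ regular. Hence
\[
J=J_j+\eta_j\frac{[A_j,J_j]}{y}+\eta_j\frac{A_j}{y^2},
\]
where $J_j=\Phi_j^{-1}\Phi_j'$ is regular and agrees with $J$ modulo $\eta_j$. Also $s'=s_j'+\chi_j\eta_j/y^2$. So, up to terms regular at $\la_j$, the function $\cE_\al$ equals $\eta_j$ times
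\begin{equation}\label{polar}
\frac{\tr(A_j\wh R_\al)-\chi_j\wh\kappa_\al}{y^2}
+\frac{\tr\bigl(J_j([\wh R_\al,A_j]-\chi_j\p\wh R_\al)\bigr)+\chi_j\bigl(s_j'\p\wh\kappa_\al-\wh H_\al\bigr)}{y}.
\end{equation}
There are three cases.

\smallskip
\emph{Case (a): $\al\ne0$, $\al_j\ne0$.} Here $\wh R_\al(\la_j)$ commutes with $A_j$, so the second fraction is regular. Write $\wh R_\al=\wh\Psi X_\al\wh\Psi^{-1}$. The first-order variation of $\wh\Psi$ in $y$ contributes a commutator with $\wh R_\al(\la_j)$, whose product with $A_j$ is traceless. Hence $\tr(A_j\wh R_\al)=\tr(X_{\al_j}(\la_j)X_\al(\la))+O(y^2)$. Since $X_\al$ has degree at most one,
\begin{equation}\label{rhoa}
\rho_j=-\eta_j\,\frac{\tr\bigl(X_\al(\la_1)X_{\al_j}(\la_j)\bigr)}{(\la_1-\la_j)^2}.
\end{equation}

\emph{Case (b): $\al\ne0$, $\al_j=0$.} Now $A_j=\wh R_0(\la_j)$. By \eqref{shiftR}, the term with $J_j$ is regular. The first numerator in \eqref{polar} is
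\[
\tr\bigl((A_j-\wh R_0)\wh R_\al\bigr)=-y\tr\bigl((\wh{R_0'}+s_j'\p\wh R_0)\wh R_\al\bigr)+O(y^2).
\]
By \eqref{shiftR}, $\p\kappa_\al=\tr(\p(R_0)R_\al)$, so the terms with $s_j'$ cancel. The remaining polar terms cancel by Corollary~\ref{corH}. Thus $\rho_j=0$.

\smallskip
\emph{Case (c): $\al=\al_j=0$.} The commutator vanishes at $\la_j$. The first numerator is
\[
\tfrac12\tr A_j^2-\tfrac12\tr(\wh R_0-A_j)^2=\wh\kappa_0(\la_j)+O(y^2).
\]
Therefore, with everything evaluated at $\la=\la_j$,
\begin{equation}\label{rhoc}
\rho_j=\eta_j\,\frac{\tr(J_j\,\p A_j)}{\la_1-\la_j}
+\eta_j\Bigl(\frac{\wh H_0-s_j'\p\wh\kappa_0}{\la_1-\la_j}-\frac{\wh\kappa_0}{(\la_1-\la_j)^2}\Bigr).
\end{equation}

\subsection{End of the proof}
Let $W_S[A]$ denote $W_S$ with each $R_{\al_i}(\la_i)$ replaced by $A_i$, and put $\eta_S=\prod_{j\in S,\,j\ne1}\eta_j$. After multiplication by $\eta_S$, the variables $\eta_j$ with $j\in S$ drop out of the $A_i$. Hence
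\begin{equation}\label{WA}
\eta_SW_S[A]=\eta_S\prod_{j\notin S,\ j\ne1}\Bigl(1+\chi_j\eta_j\sum_{i\in S}\frac{\p_i}{\la_j-\la_i}\Bigr)W_S .
\end{equation}
We now take the coefficient of $\eta_2\cdots\eta_k$ in \eqref{split}.

By \eqref{J}, the first term of $\cE_\al(\la_1)$ is $\tr(J(\la_1)A_1)=\sum\eta_SW_S[A]$, summed over $S\ni1$ with $|S|\ge2$. By \eqref{WA}, it contributes $\cC_S$ for each admissible $S$ of this kind. Since $e^{s\p}=\prod_{j\ge2}\bigl(1+\chi_j\eta_j\p/(\la_j-\la)\bigr)$, the other two terms of $\cE_\al(\la_1)$ contribute $\cC_{\{1\}}$ if $\{1\}$ is admissible, and $0$ otherwise.

Suppose that $\al\ne0$. Then every admissible set contains $1$. The terms \eqref{rhoa} are linear in the $\eta_j$, so they matter only for $k=2$, where they give the last term of \eqref{mainid}.

Suppose that all the $\al_j$ vanish. By \eqref{J}, the sum over $j$ of the first terms of \eqref{rhoc} is
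\[
\sum_{S\not\ni1,\ |S|\ge2}\eta_S\sum_{j\in S}\frac{\p_j}{\la_1-\la_j}W_S[A].
\]
By \eqref{WA}, it contributes $\cC_S$ for each $S\not\ni1$ with $|S|\ge2$. The second term of \eqref{rhoc} contributes $\cC_{\{j\}}$.

In both situations \eqref{coef} becomes \eqref{mainid}, and Theorem~\ref{main} follows. \qed

\begin{remark}
The second derivatives of $\log\tau$ determine the first derivatives only up to constants. Up to these constants, the case $k=1$ is given by \eqref{star} and \eqref{Hh}, since $H_\al$ generates the derivatives $\p(\p\log\tau/\p t_{\al,n})$.
\end{remark}

\section{Applications}\label{s5}
\subsection{Application I. Gromov--Witten invariants of $\PP^1_{N,M}$}
Let $\PP^1_{N,M}$ be the projective line with two orbifold points, of orders $N$ and $M$. Its orbifold cohomology has the following basis $(\gamma_\al)_{\al\in\cJ}$. The class $\gamma_0$ is the unit and $\gamma_N$ is the class of an ordinary point. For $0<\al<N$ (resp.\ $\al<0$), $\gamma_\al$ is the unit of the twisted sector of age $\nu_\al$ at the first (resp.\ second) orbifold point. With the conventions of \cite{HY}, put
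\[
\langle\tau_{n_1}(\gamma_{\al_1})\cdots\tau_{n_k}(\gamma_{\al_k})\rangle=\sum_{g,d\ge0}\e^{2g-2}
\int_{[\overline{\mathcal M}_{g,k}(\PP^1_{N,M},d)]^{\rm virt}}\prod_{j=1}^k{\rm ev}_j^*(\gamma_{\al_j})\,\psi_j^{n_j}.
\]
The degree $d$ can be recovered from the dimension constraint. Let $\log\cZ$ be the generating function of these correlators, with the variable $T^\al_n$ dual to $\tau_n(\gamma_\al)$ and with $x=T^0_0$. Define the insertions
\begin{align*}
\theta_{\al,n}&=m_\al\,\nu_\al(\nu_\al+1)\cdots(\nu_\al+n)\,\tau_n(\gamma_\al)\qquad(\al\ne0),\\
\theta_{0,n}&=n!\,\Bigl(\tau_n(\gamma_0)+\bigl(\tfrac1N+\tfrac1M\bigr)\bigl(1+\tfrac12+\dots+\tfrac1n\bigr)\tau_{n-1}(\gamma_N)\Bigr),
\end{align*}
with $\theta_{0,0}=\tau_0(\gamma_0)$. Here $m_\al=N$ for $0<\al<N$, $m_N=1$, and $m_\al=M$ for $\al<0$. Identify $\delta_{\al,n}$ with $\e$ times the combination of the derivatives $\p/\p T^\beta_m$ that inserts $\theta_{\al,n}$.

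We use the following result of Milanov--Tseng \cite{MT} and Carlet--van de Leur \cite{CL}. See \cite{R,Te} for the identification of their potential with $\cZ$, \cite[\S1]{HY} for the initial value, and \cite{DZ} for $N=M=1$. \emph{The solution of \eqref{lax} with the initial value}
\begin{equation}\label{init}
L=\La^N+x+\tfrac\e2+\La^{-M}
\end{equation}
\emph{satisfies}
\begin{equation}\label{input}
(\La-1)\,\delta_{\al,n}\log\cZ=h_{\al,n}\qquad(\al\in\cJ,\ n\ge0).
\end{equation}
This is the Sato equation for $q_0=\La(\cZ)/\cZ$ in \cite[\S2]{CL}, with $\e$ replaced by $-\e$.

Equation \eqref{input} leaves free an $x$-independent function of the times. The next lemma removes this freedom.

\begin{lemma}\label{norm}
For $k\ge2$ and the data \eqref{init}, the element $\Omega_{\al_1,n_1;\dots;\al_k,n_k}$ equals $\delta_{\al_1,n_1}\cdots\delta_{\al_k,n_k}\log\cZ$ with all variables other than $x$ set to zero.
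\end{lemma}
\begin{proof}
Let $\cD=\p/\p u_0$, a derivation of $\A$ of degree $-1$ commuting with $\p$. Then $\cD L=1$ and $\cD L^\nu=\nu L^{\nu-1}$ for the fractional powers.

Applying $\cD$ to $[\p+F_0,L]=[\p+G_0,L]=0$ shows that $\cD F_0$ and $\cD G_0$ commute with $L$. So each is a series in the corresponding root of $L$ with constant coefficients. By homogeneity, each is a multiple of the corresponding expansion of $L^{-1}$. The dressing equations give
\[
(\La^N-1)p_N=-u_0+\cdots,\qquad (\La^{-M}-1)(q_M/q_0)=-u_0+\cdots,
\]
where the dots do not involve $u_0$. Hence the multiples are $1/N$ and $-1/M$. Therefore
\[
\cD B_{0,n}=nB_{0,n-1}+\bigl(\tfrac1N+\tfrac1M\bigr)L^{n-1}\qquad(n\ge1).
\]

Use a bar for the linear combinations of the $B$, $\delta$, $h$, $\Omega$ that correspond to $\e\,\p/\p T^\al_n$. They are homogeneous, and we take them to be zero when an index $n$ equals $-1$. The formulas above give $\cD\bar B_{\al,n}=\bar B_{\al,n-1}$ for $n\ge1$. For $\al\neq0$, the operator $\cD\bar B_{\al,0}$ is a multiple of $L^{\nu_\al-1}$, which generates the zero flow and has a constant coefficient of $\La^0$. Also $\bar\delta_{0,0}=\p$ and $\cD h_{0,0}=0$.

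Thus $[\cD,\bar\delta_{\al,n}]=\bar\delta_{\al,n-1}$, and $\cD\bar h_{\al,n}-\bar h_{\al,n-1}$ is a constant, equal to zero for $n\ge1$. By \eqref{omega},
\[
\cD\bar\Omega_{\al,n;\beta,m}-\bar\Omega_{\al,n-1;\beta,m}-\bar\Omega_{\al,n;\beta,m-1}
\]
is a constant of degree $n+m+\nu_\al+\nu_\beta-1$. If $(n,m)\ne(0,0)$, this degree is zero only for the indices $(0,1)$ and $(0,0)$. In that case the constant vanishes by the second equation in \eqref{omega}.

Now fix $\al_1,\dots,\al_k$ and write $\mathbf n=(n_1,\dots,n_k)$. Applying further flows, we obtain
\[
\cD\bar\Omega_{\mathbf n}=\sum_{j=1}^k\bar\Omega_{\mathbf n-\mathbf e_j}\qquad(\mathbf n\neq0).
\]
On the data \eqref{init}, $\cD$ acts as $\p_x$. By the string equation, the corresponding derivatives of $\log\cZ$ satisfy the same relation. By \eqref{input} and \eqref{omega}, their differences $c_{\mathbf n}$ from the $\bar\Omega_{\mathbf n}$ do not depend on $x$. Hence $\sum_jc_{\mathbf n-\mathbf e_j}=0$ for all $\mathbf n$. This says that $(y_1+\dots+y_k)\sum_{\mathbf n}c_{\mathbf n}y^{\mathbf n}=0$, so every $c_{\mathbf n}$ is zero.
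\end{proof}

The wave functions of \eqref{init} are explicit. Up to normalization they appear in \cite{HY}, and in \cite{DYZ,Y} for $N=M=1$. Let $g_A,g_B\in1+\la^{-1}\QQ[x,\e^{\pm1}][[\la^{-1}]]$ be the large $\la$ expansions of
\[
g_A(x,\la)=\Bigl(\frac{N\e}{\la}\Bigr)^{\frac x{N\e}}\frac{\Gamma\bigl(\frac{\la-\e/2}{N\e}+1\bigr)}{\Gamma\bigl(\frac{\la-x-\e/2}{N\e}+1\bigr)},\qquad
g_B(x,\la)=\Bigl(\frac{\la}{M\e}\Bigr)^{\frac x{M\e}}\frac{\Gamma\bigl(\frac{\la-x-\e/2}{M\e}\bigr)}{\Gamma\bigl(\frac{\la-\e/2}{M\e}\bigr)},
\]
and put
\begin{equation}\label{phiGW}
\phi_A=\sum_{m\ge0}\frac{(-1)^m\,g_A(x-mM\e,z^N)}{m!\,(M\e)^m\,z^{mM}},\qquad
\phi_B=\sum_{m\ge0}\frac{z^{mN}\,g_B(x+mN\e,z^{-M})}{m!\,(N\e)^m}.
\end{equation}

\begin{theorem}\label{GW}
Let $\Psi$ be the wave matrix \eqref{Psi} built from \eqref{phiGW}, and let $u_{-M}=1$. For all $N,M\ge1$, $k\ge2$ and $\al_1,\dots,\al_k\in\cJ$,
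\[
\e^k\sum_{n_1,\dots,n_k\ge0}\frac{\langle\theta_{\al_1,n_1}\cdots\theta_{\al_k,n_k}\rangle}{\la_1^{n_1+1}\cdots\la_k^{n_k+1}}
=\sum_{S\ \mathrm{admissible}}\cC_S\big|_{x=0}-\delta_{k,2}\frac{\tr\bigl(X_{\al_1}(\la_1)X_{\al_2}(\la_2)\bigr)}{(\la_1-\la_2)^2}.
\]
\end{theorem}
\begin{proof}
By $\Gamma(y+1)=y\Gamma(y)$, the function $g_A(x,z^N)z^{x/\e}$ is an eigenfunction of $\La^N+x+\e/2$ with eigenvalue $z^N$. Likewise, $g_B(x,z^{-M})z^{x/\e}$ is an eigenfunction of $\La^{-M}+x+\e/2$ with eigenvalue $z^{-M}$.

Conjugation by $\exp(-\La^{-M}/(M\e))$ turns the first operator into \eqref{init}, and conjugation by $\exp(\La^N/(N\e))$ does the same for the second. So \eqref{phiGW} are symbols of dressing operators of \eqref{init}, with $q_0=1$. Now apply Theorem~\ref{main} and Lemma~\ref{norm}.
\end{proof}

The $\theta_{\al,n}$ are related to the $\tau_n(\gamma_\al)$ by an invertible triangular transformation, and the string equation reduces $k=1$ to $k=2$. So Theorem~\ref{GW} gives all the descendent invariants, in all genera and degrees.

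\begin{example}
For $N=M=1$, with the indices in the order $0,-1$, one finds
\[
R_0=\frac1\la\begin{pmatrix}x&0\\0&-x\end{pmatrix}+O(\la^{-2}),\qquad
H_0=\frac{2x}{\la^2}+\frac{3x^2+2-\e^2/12}{\la^3}+O(\la^{-4}).
\]
Then \eqref{loglog} gives $\e^2\langle\theta_{0,1}\theta_{0,1}\rangle=2-\e^2/12$, where $\theta_{0,1}=\tau_1(\gamma_0)+2\tau_0(\gamma_1)$. This agrees with the known values
\[
\e^2\langle\tau_1(\gamma_0)^2\rangle=2+\frac{\e^2}{12},\qquad
\e^2\langle\tau_1(\gamma_0)\tau_0(\gamma_1)\rangle=-1-\frac{\e^2}{24},\qquad
\e^2\langle\tau_0(\gamma_1)^2\rangle=1 .
\]
\end{example}

\subsection{Application II. The conjecture of Huang and Yang}
Let $l=N+M$. In this subsection we renumber rows and columns by $i\mapsto N-i\in\{1,\dots,l\}$. Put
\[
\mathsf W(\zeta)=\bigl(\zeta-\tfrac12\bigr)E_{1,N}-\frac1\e E_{1,l}+\frac1\e\sum_{i=2}^lE_{i,i-1}.
\]
In this numbering, $X_\al'=\sum_{j=1}^{\al}E_{j,N-\al+j}$ for $\al>0$, and $X_\al'=-\sum_{j=1}^{|\al|}E_{l+\al+j,N+j}$ for $\al<0$. By \cite[Theorem~1]{HY}, for each $\al\ne0$ there is a unique formal solution of
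\begin{equation}\label{TDE}
\mathsf M_\al(\zeta-1)\mathsf W(\zeta)=\mathsf W(\zeta)\mathsf M_\al(\zeta),\qquad
\mathsf M_\al(\zeta)=\zeta^{1-\nu_\al}\bigl(X_\al'+O(\zeta^{-1})\bigr),
\end{equation}
with coefficients in $\CC(\e)$. The following statement is Conjecture~1 of \cite{HY}, with the degree variable set to $1$.

\begin{cor}\label{corHY}
For all $N,M\ge1$, $k\ge2$ and non-zero $\al_1,\dots,\al_k\in\cJ$,
\begin{multline*}
\sum_{n_1,\dots,n_k\ge0}\langle\theta_{\al_1,n_1}\cdots\theta_{\al_k,n_k}\rangle\prod_{j=1}^k\frac{\e^{\nu_{\al_j}}}{\la_j^{n_j+\nu_{\al_j}+1}}\\
=-\sum_{(i_1\dots i_k)}\frac{\tr\bigl(\mathsf M_{\al_{i_1}}(\la_{i_1}/\e)\cdots\mathsf M_{\al_{i_k}}(\la_{i_k}/\e)\bigr)}{(\la_{i_1}-\la_{i_2})\cdots(\la_{i_k}-\la_{i_1})}
-\frac{\delta_{k,2}\;b}{\la_1^{\nu_{\al_1}}\la_2^{\nu_{\al_2}}(\la_1-\la_2)^2}.
\end{multline*}
Here $b=(|\al_1|\la_1+|\al_2|\la_2)/\e$ if $\al_1+\al_2\in\{N,-M\}$, $b=N\la_1\la_2$ if $\al_1=\al_2=N$, and $b=0$ otherwise.
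\end{cor}
\begin{proof}
Form the square matrix $\boldsymbol\psi$ with columns $(\La^i\psi)_{i\in\cI}$, where $\psi$ runs over $\psi_A$ at the roots of $z^N=\la$ and $\psi_B$ at the roots of $z^{-M}=\la$. By \eqref{Psi}, $\boldsymbol\psi^{-1}R_\al\boldsymbol\psi$ is $\la^{\nu_\al}$ times a constant diagonal matrix.

By the formulas for $g_A$ and $g_B$, the operator $\p_x+\p_\la$ multiplies each column of $\boldsymbol\psi$ by a scalar. Hence $(\p_x+\p_\la)(\la^{-\nu_\al}R_\al)=0$. So we can write
\[
\e^{\nu_\al-1}\la^{-\nu_\al}R_\al(x,\la)=\mathsf M\bigl((\la-x)/\e\bigr).
\]
For the data \eqref{init} we have $U=\e\,\mathsf W((\la-x)/\e)$. Thus \eqref{shiftR} gives the difference equation in \eqref{TDE} for $\mathsf M$.

By \eqref{phiGW}, the $p_m$ with $m<N$ and the $q_m$ with $m<M$ are constants. So the two blocks of $\Psi(\infty)$ are triangular Toeplitz matrices, and $\Psi(\infty)$ commutes with $X_\al'$. Therefore $R_\al=\la X_\al'+O(1)$, and $\mathsf M=\mathsf M_\al$ by uniqueness.

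It remains to multiply the identity of Theorem~\ref{GW} by $\prod_j\e^{\nu_{\al_j}-1}\la_j^{-\nu_{\al_j}}$. Each $X_\al$ is, up to sign, a cyclic shift of one block with $|\al|$ entries equal to $\la$. This gives $\e^{\nu_{\al_1}+\nu_{\al_2}-2}\tr(X_{\al_1}(\la_1)X_{\al_2}(\la_2))=b$.
\end{proof}

\begin{remark}
The degree variable $\mathsf Q$ of \cite{HY} is restored by giving weight one to $\la_j$, $\e$ and $\mathsf Q^{NM/(N+M)}$. The first of the three values of $b$ then acquires the factor $\mathsf Q^{NM/(N+M)}$. This factor is not displayed in the arXiv version of \cite{HY}.
\end{remark}

\appendix
\section{The abstract pre-wave functions form a pair}\label{app}
We recall the setting of \cite[Appendix~A]{Y}. Let $\A^+$ be the space of polynomials over $\QQ$, without constant term, in variables $v_i,w_i$ $(i\in\mathbb Z)$. The shift $\La$ raises the indices by one. Choose one monomial $\beta$ in each $\La$-orbit of non-constant monomials, and adjoin a variable $m_\beta$ with $\La m_\beta=m_\beta+\beta$. Define a linear map $\mathbb S$ on $\A^+$ by $\mathbb S(\La^i\beta)=\La^im_\beta$, so that $(\La-1)\mathbb S={\rm id}$.

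Let $\mathsf y,\mathsf z\in\la^{-1}\A^+[[\la^{-1}]]$ be the solutions of
\[
\la e^{\mathsf y}+v_0-\la+w_0\la^{-1}e^{-\La^{-1}\mathsf y}=0,\qquad
\la e^{-\La^{-1}\mathsf z}+v_0-\la+w_1\la^{-1}e^{\mathsf z}=0 .
\]
The abstract pre-wave functions are $\psi_A=e^{\mathbb S\mathsf y}\la^n$ and $\psi_B=e^{\mathbb S\mathsf z}\la^{-n}e^{-\sigma}$, where $\La$ sends $n$ to $n+1$ and $e^{\La^{-1}\sigma-\sigma}=w_0$. Both are eigenfunctions of $\La+v_0+w_0\La^{-1}$ with eigenvalue $\la$. The following was stated in \cite{Y} with the proof deferred.

\begin{prop}
We have $\psi_A\La^{-1}(\psi_B)-\psi_B\La^{-1}(\psi_A)=\la\,e^{-\La^{-1}\sigma}$.
\end{prop}
\begin{proof}
The left side equals $\la\,e^{-\La^{-1}\sigma}e^{\ell}$, where
\[
\ell=\mathbb S\mathsf y+\mathbb S\mathsf z-\La^{-1}\mathsf z+\log\bigl(1-w_0\la^{-2}e^{\La^{-1}(\mathsf z-\mathsf y)}\bigr).
\]
By the eigenvalue equation, $\La$ multiplies the left side by $w_0$. It does the same to $e^{-\La^{-1}\sigma}$, so $\La\ell=\ell$.

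Each coefficient of $\ell$ has the form $\sum c_\beta m_\beta+a$ with $c_\beta\in\QQ$ and $a\in\A^+$. Hence $\sum c_\beta\beta+(\La-1)a=0$. In $(\La-1)a$, the coefficients of the monomials in any one orbit sum to zero. So all the $c_\beta$ vanish. Then $a$ is a shift-invariant polynomial without constant term, so $a=0$. Thus $\ell=0$.
\end{proof}

\end{document}
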